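\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\def\D{\mathcal D}
\def\I{\mathcal I}
\def\J{\mathcal J}
\def\O{\mathcal O}
\def\R{\mathcal R}
\def\QQ{\mathbb Q}
\def\CC{\mathbb C}
\def\TT{\mathbb T}
\def\p{\partial}
\def\Res{\operatorname{Res}}
\def\Exp{\operatorname{Exp}}

\title[Transcendental quantum K-rings]
{Fano manifolds with transcendental\\ small quantum K-rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The small quantum cohomology of a Fano manifold has structure constants polynomial in Novikov's variables, and so does the small quantum K-theory of a flag manifold. We show that K-theoretic finiteness fails for Fano manifolds, and that neither rational nor algebraic functions can replace polynomials. The example is a toric Fano threefold: $\CC P^3$ blown up at a point, and then along a line through it. The same two blow-ups have the same effect on every projective threefold. The proof combines a closed formula for the small J-function of a $(-1)$-curve with the $q$-difference symmetries of permutation-equivariant quantum K-theory.
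\end{abstract}

\maketitle

\section*{The finiteness problem}

The small quantum K-ring of a projective manifold $X$ is the deformation of $K^0(X)\otimes\QQ$ defined by the formulas (see \cite{Lee})
\begin{align*}
G(\phi,\psi)&=\chi(X;\phi\psi)+\sum_{\beta\neq0}Q^\beta\langle\phi,\psi\rangle_{0,2,\beta},\\
G(\phi\bullet\psi,\eta)&=\sum_{\beta}Q^\beta\langle\phi,\psi,\eta\rangle_{0,3,\beta}.
\end{align*}
The ring is called {\em finite} if its structure constants are polynomials in Novikov's variables. In the quantum cohomology of a Fano manifold, the analogous property follows from a count of dimensions. K-theoretic correlators obey no such constraint, and finiteness can only come from cancellation between the two series. This cancellation does take place for Grassmannians \cite{BM}, for cominuscule varieties \cite{BCMP}, and for all flag manifolds \cite{Ka, ACT}. One would like to know whether it takes place for all Fano manifolds, or at least for toric ones, and if not, whether the structure constants are still rational or algebraic functions. All these questions have negative answers.

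\medskip

{\tt Theorem.} {\em Let $Y$ be a smooth complex projective threefold, and $o$ a point on a smooth curve $C\subset Y$. Let $X$ be obtained by blowing up first $o$, and then the proper transform of $C$. Then some structure constant of the small quantum K-ring of $X$ is transcendental over the field of rational functions of Novikov's variables.}

\medskip

{\tt Remarks.} (1) When $Y=\CC P^3$ and $C$ is a line, $X$ is a toric Fano manifold. The theorem concerns ordinary, non-equivariant invariants. Torus actions and permutations of marked points occur only in the proof.

(2) Toric manifolds do have $q$-hypergeometric I-functions \cite{G5}, and quantum K-rings with presentations of Batyrev's type \cite{GW}. These describe the theory at an input which is in general non-zero. The small ring corresponds to the zero input.

(3) Our main tool is Givental's theorem \cite{G4} that certain $q$-difference operators preserve the range of the J-function of the point. We use it to sweep a family of $\D_q$-modules, as is done in the explicit reconstruction of \cite{G8}. Studying finiteness through $q$-shift operators is an idea of Iritani, Milanov and Tonita \cite{IMT}, developed in \cite{ACT}.

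\medskip

The fiber $E$ of $X\to Y$ over $o$ is the Hirzebruch surface $F_1$. Denote by $s$ its negative section and by $f$ its ruling. The fibers over the other points of $C$ are homologous to $s$. Put
\[ z:=Q^f,\qquad Q:=Q^s, \]
and from now on {\em set $Q^\beta=0$ unless $\beta$ is contracted in $Y$}. This operation takes algebraic series to algebraic ones: it extracts the part of degree $0$ with respect to an ample class of $Y$, and one can pass to the initial part of an algebraic relation.

We will form two ratios of linear combinations of structure constants and expand them in $Q$. For every odd prime $p$, one of the resulting functions of $z$ will turn out to be singular on a ray through a root of unity of order $p$ or $2p$. An algebraic series cannot behave in this way. Until the last section, $Y=\CC P^3$ and $C$ is a line.

\section*{Fixed point localization}

We work with power series in $z,Q$ (and possibly auxiliary variables) whose coefficients are rational functions of $q$. Call such a series {\em regular} if the coefficients have no poles at roots of unity, and {\em reduced} if they are finite at $q=0$ and vanish at $q=\infty$. Every series is uniquely the sum of a reduced series and its {\em Laurent polynomial part}.

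The Adams operation $\Psi^k$ raises $q$, $z$, $Q$ and torus characters to the $k$-th power. We write
\[ \Exp(x):=e^{\sum_{k>0}\Psi^k(x)/k},\quad \Gamma_q(x):=\Exp\frac{x}{1-q},\quad (x)_n:=\prod_{r=0}^{n-1}(1-xq^r).\]
For a monomial $x$ we have $\Gamma_q(x)=\sum_n x^n/(q)_n$ and $\Gamma_q(qx)=(1-x)\Gamma_q(x)$. We need three results of Givental.

\smallskip

{\bf (A)} (See \cite{G3}.) {\em A series, regarded as a meromorphic function near the roots of unity, represents a value of the big J-function $\J_{pt}$ of the point if and only if it has the form $(1-q)\Gamma_q(\tau)v$. Here $\tau$ is independent of $q$ and has no constant term, and $v$ is regular with constant term $1$.}

The series determines $\tau$. The space $L_\tau:=\Gamma_q(\tau)\cdot\{\text{regular series}\}$ is preserved by the shift $x\mapsto qx$ of any of the variables.

\smallskip

{\bf (B)} (See \cite{G4}.) {\em If $\sum_d f_dx^d$ represents a value of $\J_{pt}$, then so do the series obtained by multiplying $f_d$ by}
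\[ \prod_{r=0}^{d-1}(1-\lambda q^{-r}),\quad\text{\em by}\ \ \frac1{(q\lambda)_d},\quad\text{\em or by}\ \ \Gamma_q(\tau(q^d)).\]
Here $\lambda$ may be a non-trivial torus character, and $\tau(y)$ is a Laurent polynomial whose coefficients are series in the other variables without constant terms.

\smallskip

{\bf (C)} (See \cite{G2,G5}.) {\em The values of the torus-equivariant big J-function of a toric manifold are characterized by two tests on their restrictions to the fixed points.

(i) Each restriction represents a value of $\J_{pt}$.

(ii) Its poles other than $0,\infty$ and roots of unity are simple. They lie at the $m$-th roots of the characters of the invariant curves through that fixed point. The residue at such a pole is a universal multiple of the value, at the same $q$, of the restriction to the other end of the curve.

The toric $q$-hypergeometric series $I$ passes both tests.}

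A value is determined by its Laurent polynomial part, which is $1-q$ plus the input. The small J-function $J$ is the value at the input $0$.

\smallskip

Let $\TT$ be the $2$-dimensional torus fixing the line $C$ pointwise. Let $B\subset E$ be the invariant section disjoint from $s$. Its class is $s+f$. Put $H=\O(E)|_E$, and let $P$ be the pull-back of $\O(-1)$ by the projection $X\to\CC P^1$ from $C$. On the class $ds+ef$, the bundles $H$ and $P$ have degrees $-e$ and $-d$. Equivariantly, $H=1$ on $s$, and so $H=\O_E(-B)$. Linearize $P$ so that $P=H$ on $B$. Let $\mu_1,\mu_2$ be the values of $P$ at the two fixed points of $B$. Restrictions to these points will carry the superscript $(i)$, $i=1,2$.

In contracted degrees, the recursion (ii) connects the four fixed points of $E$ only with each other. The series $I$ is equal to $1-q$ modulo $Q$ on $s$, and on $B$ it is equal to
\begin{equation}\label{I}
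(1-q)\sum_{0\le d\le e}\frac{Q^dz^e}{(qP/\mu_1)_d(qP/\mu_2)_d(q)_{e-d}}\cdot\frac{\prod_{r=0}^{e-1}(1-P^{-1}q^{-r})}{(qP)_e}.
\end{equation}
The last factor simplifies:
\begin{equation}\label{simp}
\frac{\prod_{r=0}^{e-1}(1-P^{-1}q^{-r})}{(qP)_e}=(-P)^{-e}q^{-e(e-1)/2}\,\frac{1-P}{1-Pq^e}.
\end{equation}
The result (C) is stated for the full $3$-dimensional torus, but on $E$ it specializes to $\TT$. Indeed, the characters $\mu_1,\mu_2,\mu_1/\mu_2$ of the invariant curves in $E$ are pairwise independent, so no poles collide, and the coefficients of the recursion can be read off $I$.

Let $\{\phi_a\}$, $\{\phi^a\}$ be dual bases for the pairing $\chi$, and let
\[ T\phi:=\phi+\sum_{a,\ \beta\ne0}\phi^a\,Q^\beta\Big\langle\phi,\frac{\phi_a}{1-qL}\Big\rangle_{0,2,\beta}.\]
The series $T-1$ is reduced. Denote by $\I=(1-H)K^0_\TT(E)$ the ideal of classes vanishing on $s$. We identify it with $K^0_\TT(B)$ by $(1-H)\phi\mapsto\phi|_B$.

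\medskip

{\tt Lemma.} {\em The operator $T$ and the operators of quantum multiplication descend from $K^0_\TT(X)$ to its quotient $K^0_\TT(E)$, and preserve $\I$.}

\medskip

{\tt Proof.} Consider an operator defined by correlators of degree $ds+ef$. A connected curve of this class which meets $E$ lies in $E$. Hence the operator descends, by localization with respect to the full torus.

If $e>0$, all such curves lie in $E$. The values of the operator are then push-forwards from $E$, and their restrictions to $E$ are multiples of $1-H^{-1}$. If $e=0$, a curve meeting $s$ lies in $s$, and the operator descends further to $K^0_\TT(s)$. In both cases it preserves $\I$. Finally, a quantum multiplication is a series of such operators followed by the inverse of another such series, the one defined by $G$. $\square$

\medskip

Thus $T$ and $P\bullet$ induce $2\times2$ matrices, and they do so in the non-equivariant limit as well.

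\section*{The $(-1)$-curve}

Modulo $Q$, only multiple covers of the ruling $f$ contribute, and its normal bundle is $\O\oplus\O(-1)$. The coefficients of $I$ have poles at $q=0$, so $I\ne J$. Nevertheless $J$ can be found exactly.

\medskip

{\tt Proposition 1.} {\em Put $\mu=\mu_i$, $x=z/\mu$, and}
\[ F=\sum_{e\ge0}F_e\,x^e:=\frac{\Gamma_q(\mu x^2)}{\Gamma_q(x)}\left(1-\frac{\mu x^2}{1-x}\right).\]
{\em Then modulo $Q$ we have $J=1-q$ on $s$, and}
\[ J^{(i)}=(1-q)(1-\mu)\sum_{e\geq0}\frac{F_e\,x^e}{1-\mu q^e}\ \in\ (1-q)L_{(z^2-z)/\mu}.\]

{\tt Proof.} We check that these series have Laurent polynomial part $1-q$ and pass the tests (C).

All $F_e$ are finite at $q=0$ and $q=\infty$, and $F_1=-1/(1-q)$. Therefore the terms with $e>0$ are reduced.

Next, $F\in L_\tau$ with $\tau=\mu x^2-x=(z^2-z)/\mu$. The operator $1-\mu q^{x\p_x}$ acts on $L_\tau$ bijectively, since it is triangular and its diagonal entries $1-\mu q^e$ do not vanish at roots of unity. This gives test (i) and the asserted inclusion.

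For test (ii) it suffices to show that the residues at $q^e=\mu^{-1}$ are the same as those of $I$. By \eqref{I} and \eqref{simp}, this amounts to the identity
\begin{equation}\label{id}
f_e:=F_e\big|_{\mu=q^{-e}}=\frac{(-1)^eq^{-e(e-1)/2}}{(q)_e}.
\end{equation}
Put $\Phi(\mu,x)=\Gamma_q(\mu x^2)/\Gamma_q(qx)$, so that $F=(1-x-\mu x^2)\Phi$. We have
\[\Phi(q\mu,x)=(1-\mu x^2)\Phi(\mu,x),\qquad \Phi(q^2\mu,x/q)=(1-x)\Phi(\mu,x).\]
For the coefficient $\Phi_{e,k}$ of $x^e$ in $\Phi(q^{-k},x)$, these relations say
\[ \Phi_{e,k}-\Phi_{e,k-1}=q^{-k}\Phi_{e-2,k},\qquad \Phi_{e,k}-\Phi_{e-1,k}=q^{-e}\Phi_{e,k-2}.\]
Applying one or the other to $f_e=\Phi_{e,e}-\Phi_{e-1,e}-q^{-e}\Phi_{e-2,e}$, we get
\[ f_e=\Phi_{e,e-1}-\Phi_{e-1,e},\qquad q^ef_e=\Phi_{e,e-2}-\Phi_{e-2,e}.\]
Subtract, and use both relations once more:
\[ (1-q^e)f_e=q^{1-e}(\Phi_{e-2,e-1}-\Phi_{e-1,e-2})=-q^{1-e}f_{e-1}.\]
Since $f_0=1$, this proves \eqref{id}. $\square$

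\section*{A family of $\D_q$-modules}

We now describe the matrix $T$ on $\I\cong K^0_\TT(B)$ to all orders in $Q$, in terms of two unknown series $a$ and $b$. Put
\[ c_d:=\frac{(-P)^{-d}q^{-d(d-1)/2}}{(qP/\mu_1)_d(qP/\mu_2)_d},\qquad \tau(y):=\frac{z^2-z}{y}+a+by,\]
where $a=\sum_{j>0}a_j(z)Q^j$ and $b=\sum_{j>0}b_j(z)Q^j$. Write $[d]$ for $1+q+\dots+q^{d-1}$. Then
\begin{equation}\label{R}
R_d:=\frac{\Gamma_q(\tau(Pq^d))}{\Gamma_q(\tau(P))}=\Exp\big(-[d]\,bP\big)\prod_{r=1}^d\frac{1-zP^{-1}q^{-r}}{1-z^2P^{-1}q^{-r}}.
\end{equation}
In the basis $1$, $N:=1-P$, define an operator $W=1+QW_1+\cdots$ by
\[ W(1)=\sum_{d\ge0}(zQ)^dc_dR_d,\qquad W(N)=\sum_{d\ge0}(zQ)^dc_dR_d\,(1-Pq^d).\]
It factors uniquely as $W=UV$, where $U=1+QU_1+\cdots$ with all $U_n$ reduced, and $V=1+QV_1+\cdots$ has Laurent polynomial coefficients. The factors are found from the recursion
\begin{equation}\label{rec}
U_n+V_n=W_n-\sum_{0<j<n}U_jV_{n-j}.
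\end{equation}

\medskip

{\tt Proposition 2.} {\em For suitable $a$ and $b$, we have $T=\Gamma_q(\tau(P))\,U$ on $\I$. The same holds in the non-equivariant limit $\mu_1=\mu_2=1$, with $a_j,b_j\in\QQ[[z]]$.}

\medskip

{\tt Proof.} By (A) and (C), $J^{(i)}\in(1-q)L_{\tau_i}$ for some $\tau_i$. By Proposition 1, $\tau_i=(z^2-z)/\mu_i$ modulo $Q$.

Adjoin a variable $\epsilon$ with $\epsilon^2=0$ and $\Psi^k(\epsilon)=0$ for $k>1$. The value of the big J-function at the input $\epsilon\phi$ is $J+\epsilon T\phi$. Apply (C) to it, with $\phi\in\I$. By the Lemma, $T\phi$ vanishes on $s$, so the rulings contribute no poles. Hence $g=T\phi/(1-H)$ has the following properties.

\smallskip

(a) $g^{(i)}\in L_{\tau_i}$ for $i=1,2$.

(b) Apart from $0,\infty$ and roots of unity, $g^{(i)}$ has only simple poles, at the points $q=\lambda$ with $\lambda^m=\mu_j/\mu_i$, $j\ne i$, $m\geq1$. There
\[ \Res_{q=\lambda}g^{(i)}=(zQ)^m\,\big(\Res_{q=\lambda}c^{(i)}_m\big)\,g^{(j)}(\lambda).\]

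The coefficient in (b) is read off the term $d=e=m$ of \eqref{I}. The factor $(1-P)/(1-Pq^m)$ of that term equals $(1-\mu_i)/(1-\mu_j)$ at the pole, and is removed by the division by $1-H$.

The lowest order term of a solution of (a), (b) is a Laurent polynomial. So a solution is determined by its Laurent polynomial part.

Now take any $a,b$, with coefficients rational in $\mu_1,\mu_2$. For a polynomial $\phi(y)$ put
\[ g_\phi:=\sum_{d\ge0}(zQ)^d\,c_d\ \Gamma_q(\tau(Pq^d))\ \phi(Pq^d).\]
This series satisfies (b). Indeed, $c_d$ is the product of the values of one rational function of $(y,q)$ at $y=Pq,\dots,Pq^d$, and $\mu_iq^r=\mu_jq^{r-m}$ at $q=\lambda$.

It also satisfies (a), with some $\tau_i'$ in place of $\tau_i$, the same for all $\phi$. To see this, start from $(1-q)\Gamma_q(x)$. By (B) and \eqref{simp}, the series
\[ (1-q)\sum_{d\geq0} x^d\,c_d^{(i)}\,\frac{1-\mu_i}{1-\mu_iq^d}\ \Gamma_q(\tau(\mu_iq^d))\]
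represents a value of $\J_{pt}$. We obtain $g_\phi^{(i)}$ from it by dividing by $1-q$, applying a polynomial in $q^{x\p_x}$, and putting $x=zQ$. By (A), $g^{(i)}_\phi\in L_{\tau_i'}$.

The difference $\tau_i'-\tau(\mu_i)$ vanishes modulo $Q$, and by \eqref{R} its $Q^j$-coefficient depends only on $b_1,\dots,b_{j-1}$. Since $\mu_1\ne\mu_2$, the two equations $\tau_i'=\tau_i$ can be solved recursively for $a_j,b_j$. With this choice, the columns $g_1,g_{1-y}$ of $\Gamma_q(\tau(P))W$ satisfy (a) and (b). So do the columns of $\Gamma_q(\tau(P))WV^{-1}=\Gamma_q(\tau(P))U$, whose Laurent polynomial parts are $1$ and $N$. Therefore this matrix is $T$.

Finally, compare the coefficients of $Q^jq^{-1}$ in the expansions of $T(1)$ and $\Gamma_q(\tau(P))U(1)$ at $q=\infty$. This expresses $a_j+b_jP$ through $T$ and $b_1,\dots,b_{j-1}$, with no denominators in $\mu_1,\mu_2$. By induction, the coefficients of $a_j,b_j$ are Laurent polynomials in $\mu_1,\mu_2$, and we may put $\mu_1=\mu_2=1$. $\square$

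\section*{Poles at roots of unity}

From now on everything is non-equivariant, and so $N^2=0$. We index rows and columns of matrices by $0,1$, according to the basis $1,N$. For a matrix $M$ with invertible entry $M_{10}$, put
\[ u(M):=M_{01}/M_{10},\qquad w(M):=(M_{00}-M_{11})/M_{10}.\]
Two such matrices commute only if they have the same $u$ and $w$. Note that a multiplication operator in $K^0(B)$ has $M_{01}=0$ and $M_{00}=M_{11}$.

Let $\Omega$ be the matrix of $P\bullet$ on $\I$. Since $P$ is pulled back by a map contracting $f$, we have $\Omega=P$ modulo $Q$. In particular $\Omega_{10}=-1$ modulo $Q$. Put
\[ u(\Omega)=\sum_{n>0}u_n(z)Q^n,\qquad w(\Omega)=\sum_{n>0}w_n(z)Q^n.\]

Fix an odd prime $p$. Let $\R$ be the ring of germs of meromorphic functions at $z=0$ which continue holomorphically along the segment $(0,\xi]$ for every root of unity $\xi$ of order $p$ or $2p$. This ring is stable under $z\mapsto z^k$ for $0<k<p$, and $\kappa:=z/(1+z)$ is a unit in it.

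\medskip

{\tt Proposition 3.} {\em We have $u_1=-\kappa$. If $u_2,\dots,u_p\in\R$, then}
\[ w_p-\frac{p-1}{p^3}\cdot\frac{z^p}{1+z^p}\ \in\ \R.\]
{\em In particular, $u_2,\dots,u_p,w_p$ do not all lie in $\R$.}

\medskip

{\tt Proof.} By \cite{GT} and \cite[Section 2]{IMT}, the coefficients of the $q$-shift operator $T(Q)^{-1}P\,T(qQ)$ are Laurent polynomials in $q$, and its value at $q=1$ commutes with all quantum multiplications. By Proposition 2, on $\I$ this operator is the scalar $\Exp(-\sum_j[j]a_jQ^j)$ times
\begin{equation}\label{A}
A:=U(Q)^{-1}\,\Theta P\,U(qQ),\qquad\Theta:=\Exp\Big(-P\sum_{j>0}[j]\,b_jQ^j\Big).
\end{equation}
Hence $u_n$ and $w_n$ can be computed from $A|_{q=1}$ instead of $\Omega$. If we read $A|_{q=1}$ as the constant term of the Laurent expansion at $q=1$, the resulting formulas make sense for an arbitrary series $b$. We examine them in three steps.

\smallskip

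{\em Step 1: dependence on $b_j$.} The entry $W_{01}$ is obtained from $W(N)$ by putting $P=1$. Thus
\[ (W_1)_{01}=-\frac{z}{1-q}\cdot\frac{1-z/q}{1-z^2/q},\qquad (U_1)_{01}=-\frac{\kappa}{1-q}.\]
The $Q$-coefficient of $A_{01}$ is $(q-1)(U_1)_{01}=\kappa$, whence $u_1=-\kappa$.

The series $b_j$ first enters $\Theta$ in degree $j$ in $Q$, as $-[j]b_jP$. It first enters $U$ in degree $j+1$, as $-b_jPU_1$. By \eqref{A}, it first enters $A_{01}$ in degree $j+1$, as
\[ -b_j\big((q^{j+1}-1)+(q-1)[j]\big)(U_1)_{01}=-\big([j+1]+[j]\big)\kappa b_j.\]
Since $P^2=1-2N$, it first enters $A_{10}$ in degree $j$, as $2[j]b_j$. So $u_{j+1}$ does not involve $b_{j+1},b_{j+2},\dots$, and $b_j$ contributes $(2j+1)\kappa b_j-2j\kappa b_j$ to it. That is,
\begin{equation}\label{lin}
u_{j+1}=\kappa\,b_j+u_{j+1}\big|_{b_j=0}.
\end{equation}

\smallskip

{\em Step 2: the source of new poles.} Let $n\le p$, and assume that $b_1,\dots,b_{n-1}$ lie in $\R$. For $j\le n$, the matrix $W_j$ involves $b$ only through the $b_i(z^k)$ with $ik<n$, and these lie in $\R$.

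Apart from $0$ and $\infty$, the poles in $q$ of the $z$-coefficients of $W_j$ come from the $c_d$ with $d\le j$. They are roots of unity of order at most $j$. The matrix $U_j$ is the sum of the principal parts, at roots of unity, of the right side of \eqref{rec}. By induction, its poles are also roots of unity of order at most $j$.

Let $\zeta$ be a root of unity of order less than $p$. Then $1-z^2\zeta^{-r}$ is a unit in $\R$ for every $r$. By \eqref{R}, the Laurent expansion of $W_j$ at $q=\zeta$ has coefficients in $\R$. Induction in \eqref{rec} shows that for $j\leq n$, $j<p$, the expansions of $U_j$ and $V_j$ at all such $\zeta$ have coefficients in $\R$ too. If $n=p$, it shows the same for $U_p-Z$, where $Z$ is the sum of the principal parts of $W_p$ at the primitive $p$-th roots of unity. Here we use that the products $U_jV_{p-j}$ have no poles at those roots.

The coefficients of $\Theta$ of degree less than $n$ are defined over $\R[q]$. The coefficient of degree $n$ adds only a multiplication operator to the $Q^n$-coefficient of $A$, and so affects neither $u_n$ nor $w_n$. Consequently $u_n,w_n\in\R$ when $n<p$. When $n=p$, the same is true up to the contribution of $Z$. The matrix $Z$ is regular at $q=1$, and it contributes to $A|_{q=1}$ the term
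\[ Q^p\,[P,Z(1)]=Q^p\begin{pmatrix}Z_{01}(1)&0\\ *&-Z_{01}(1)\end{pmatrix}.\]
Therefore
\begin{equation}\label{concl}
u_n\in\R\ \text{ in all cases},\qquad w_p+2Z_{01}(1)\in\R\ \text{ if } n=p.
\end{equation}

\smallskip

{\em Step 3: the residue.} Suppose that $u_2,\dots,u_p\in\R$. We show by induction that $b_1,\dots,b_{p-1}\in\R$. If $j<p$ and $b_1,\dots,b_{j-1}\in\R$, apply \eqref{concl} with $n=j+1$ and with $b_j$ replaced by $0$. It shows that the last term of \eqref{lin} lies in $\R$. Hence so does $b_j$.

Thus \eqref{concl} applies with $n=p$, and it remains to find $Z_{01}(1)$. Only the term $d=p$ of $W$ has poles at the primitive $p$-th roots $\zeta$ in this degree. So $Z_{01}$ is the sum of the principal parts at these roots of
\[ \frac{(-z)^p\,q^{-p(p-1)/2}}{(q)_{p-1}^2\,(1-q^p)}\ \prod_{r=1}^p\frac{1-zq^{-r}}{1-z^2q^{-r}}.\]
At $q=\zeta$ we have $(q)_{p-1}=p$ and $q^{p(p-1)/2}=1$, and the product is equal to $(1-z^p)/(1-z^{2p})$. The residue of $1/(1-q^p)$ is $-\zeta/p$. Hence
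\[ Z_{01}(1)=\frac{z^p}{p^3(1+z^p)}\sum_\zeta\frac{\zeta}{1-\zeta}=-\frac{p-1}{2p^3}\cdot\frac{z^p}{1+z^p}.\]
This function has poles at the roots of unity of order $2p$, and so it does not lie in $\R$. $\square$

\medskip

{\tt Example.} The first assertion gives
\[\Omega_{01}=Q\,(z-z^2+z^3-\cdots)+O(Q^2),\]
so polynomiality fails already in the first order in $Q$. The numbers involved can be checked directly in low degrees. By Proposition 2, the $Q$-coefficient of $-T_{01}|_{q=0}$ is $z/(1+z)^2=z-2z^2+\cdots$. Its terms are the virtual Euler characteristics of the spaces of curves of class $s+ef$ through two general points of $E$. For $e=1$ there is a single line. For $e=2$ there is a net of conics, with obstruction bundle dual to $\O(1)$, and indeed $\chi(\CC P^2;1-\O(1))=-2$.

\section*{Application to blow-ups}

{\tt Proof of the Theorem.} We first show that the entries of $\Omega$ are not all algebraic over $\CC(z,Q)$. Otherwise $u(\Omega)$ and $w(\Omega)$ would be algebraic. By Eisenstein's theorem on algebraic power series, all their coefficients $u_n,w_n$ would lie in one finitely generated $\CC[z]$-algebra of algebraic functions. They would therefore continue holomorphically along all paths avoiding one finite set $\Sigma\subset\CC$. A non-zero point of $\Sigma$ lies on a ray through a root of unity of order $p$ or $2p$ for at most one odd prime $p$. So for large $p$, all the $u_n,w_n$ would lie in $\R$, contrary to Proposition 3. This proves the theorem for a line in $\CC P^3$.

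Now let $Y$, $C$ and $o$ be arbitrary. The pair $(E,H)$ is the same as before. If $E'$ denotes the second exceptional divisor, then $P:=\O(E+E')$ has the same restriction to $E$ as before. Let $i:E\to X$ be the inclusion.

The bundle $\O(E)$ has non-positive degree on every contracted curve. So on a genus-$0$ stable map of contracted degree with a marked point $x$, the pull-back of $\O(E)$ twisted by $-x$ has no sections. It follows that the stable maps sending $x$ to $E$ are, also in families, exactly the stable maps to $E$. Let $\mathcal V$ be the vector bundle on their moduli space formed by the first cohomology spaces of this twisted pull-back. By functoriality of virtual structure sheaves \cite{Lee}, inserting $i_*\psi$ at $x$ has the same effect as inserting $\psi$ on the moduli space of $E$ and multiplying its virtual structure sheaf by $\sum_k(-1)^k\bigwedge^k\mathcal V^*$.

Applying this to both series in the definition of the product, we find
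\[ P\bullet i_*\psi=i_*(\Omega_E\,\psi),\]
where $\Omega_E$ is an operator on $K^0(E)$ which does not depend on $Y$, $C$ and $o$. The map $i^*i_*$ is multiplication by $1-H^{-1}$, and sends $K^0(E)$ onto $\I$. By the toric case it intertwines $\Omega_E$ with $\Omega$. Thus for every $Y$,
\[ i^*(P\bullet i_*\psi)=\Omega\,(i^*i_*\psi).\]
The entries of $\Omega$ are therefore constant linear combinations of the structure constants of $X$ in contracted degrees. Since the former are not all algebraic, neither are the latter. $\square$

\medskip

{\tt Corollary 1.} {\em In every dimension $n\ge3$ there is a toric Fano manifold whose small quantum K-ring has a transcendental structure constant. In particular, this ring is not finite.}

\medskip

Indeed, take a line in $\CC P^3$. The blow-down and the projections from $o$ and from $C$ define a finite map $X\to\CC P^3\times\CC P^2\times\CC P^1$. The class $-K_X$ is the pull-back of $\O(2,1,1)$, so $X$ is Fano. For $n>3$ use $X\times\CC P^{n-3}$, and set Novikov's variable of the second factor to zero.

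\medskip

{\tt Corollary 2.} {\em Every smooth projective threefold is birational to one whose small quantum K-ring has a transcendental structure constant.}

\medskip

{\tt Corollary 3.} {\em For the toric Fano threefold $X$ above, the $q$-shift operator $T(Q)^{-1}P\,T(qQ)$ has a matrix entry, in any basis of $K^0(X)$, whose value at $q=1$ is a transcendental function of Novikov's variables.}

\medskip

This holds because $u(\Omega)$ and $w(\Omega)$ are rational expressions in those values.

The argument needs two Novikov's variables. In one of them, the factor $\Gamma_q(z^2/P)$ from Proposition 1 creates a pole. Multiple covers in the other then spread this pole over the roots of unity. We have not settled the finiteness problem for del Pezzo surfaces, nor for Fano manifolds of Picard number one. Among the latter, the natural case to try is that of hypersurfaces of degree $l$ in $\CC P^n$ with $l^2>n+1$, which lie outside the range where the $q$-hypergeometric series of \cite{G4} is known to be the small J-function.

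\end{document}
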